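# Holding a shape without rigidity: mismatches and the least number of links in distance-based formation control

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many links $n$ planar agents need in order to hold a generic shape, when each link acts along itself with a strength that depends only on its own length. Gradient control requires a rigid graph, and hence $2n-3$ links. We show that rigidity is unnecessary once mismatches are used as design parameters. If the formation may rotate, however slowly, the least number of links is exactly $n-1$. A path suffices, and so does every connected graph whose bridges lie on one path. If the formation must be at rest, the least number is $6n/5+O(1)$. The stability is local and exponential, and both constructions extend to second-order agents.

## I. Introduction

A team of robots that keeps a prescribed shape pays for every sensing link it maintains. Distance-based control [1], [2], [3] asks little of each link. An agent moves towards or away from each neighbor at a rate set by the distance between the two, without memory, messages or a common frame. The price is the number of links, since the gradient law stabilizes a generic shape if and only if the graph is rigid [3], [4]. In the plane this takes $2n-3$ links. Recent work on directed sensing [4], [5] and on equilibrium forces [6] also deals with rigid graphs. On a tree, the gradient law achieves the distances but not the shape [7].

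A mismatch between the distances prescribed at the two ends of a link distorts a rigid formation and sets it in motion [8]. Garcia de Marina, Jayawardhana and Cao [9], [10] turned this defect into a tool: they prescribe a rigid motion and solve for mismatches that produce it without distortion. In their work the mismatches supply the motion and rigidity supplies the stability.

Much less is known about flexible graphs. Mismatches can make a chain of three agents collinear, but other shapes have required rotation matrices in the control law [11], [12]. Sparse graphs have also been handled with complex weights [13], with angles between links [14], and with communication and internal states [15]. All of these leave the class of distance-based laws. The constant weights of affine formation control [16] stay within it, but they need three neighbors per follower, hence at least about $3n/2$ links. To our knowledge, the least number of links with which a distance-based law can hold a generic shape has remained open.

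In this paper we answer this question in the plane, by letting the mismatches of [9], [10] supply the stability as well.

| Distance-based law | Least number of links |
|---|---|
| Without mismatches (known) | $2n-3$ |
| With mismatches, at rest | $6n/5+O(1)$, and exactly $(6n-9)/5$ if $n\equiv4 \pmod 5$ |
| With mismatches, in rotation | exactly $n-1$ |

The last case cannot be treated as a perturbation of the gradient law. A path has $n-2$ internal motions that no link measures. Rotation couples them to the link lengths, but we are then left with a structured output feedback problem with $2n-2$ real gains for $2n-3$ eigenvalues. We solve it by showing that the Markov parameters seen from the first link depend on the gains in a triangular way. The final perturbation step follows the dependent compensator method of Wang [17] and of Leventides and Karcanias [18]. The construction at rest combines weights as in [16] with the Fisher–Fuller theorem [19], [20], a type of diagonal stabilization applied to formations in [21].

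Section II fixes the notation and Section III proves the lower bounds. Section IV analyzes rotating chains of agents. Section V contains the main theorems, and Section VI works out an example.

## II. Preliminaries

We write $x\cdot y$ for the inner product and $J$ for the planar rotation by $\pi/2$.

### A. Graphs and distance-based laws

Let $\mathbb G$ be a simple undirected graph with $n\ge3$ vertices, $m$ links and neighbor sets $\mathcal N_i$. A *leaf* is a vertex of degree one. A *bridge* is a link that lies on no cycle. The agents have positions $p_i\in\mathbb R^2$. A *distance-based law* is

$$\dot p_i=u_i(p)=\sum_{j\in\mathcal N_i}f_{ij}(\|p_j-p_i\|)\,(p_j-p_i),\tag{1}$$

where the $f_{ij}$ are smooth scalar functions and $f_{ij}$ may differ from $f_{ji}$.

Let $p^*$ be the desired configuration and $d_{ij}=\|p_j^*-p_i^*\|$. Following [9], [10], we call $\mu_{ij}=f_{ij}(d_{ij})$ the *motion parameters*. Our lower bounds hold for all laws (1). Our constructions use only mismatched gradient laws,

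$$f_{ij}=k_{ij}e_{ij}+\mu_{ij},\qquad e_{ij}=\|p_j-p_i\|^2-d_{ij}^2,\qquad k_{ij},\mu_{ij}\in\mathbb R.\tag{2}$$

Let $\mathcal Z$ be the set of rotated and translated copies of $p^*$. A law *stabilizes* $p^*$ if $\mathcal Z$ is invariant and locally exponentially stable. It does so *at rest* if, in addition, $u(p^*)=0$. A statement holds for *generic* $p^*$ if it holds outside the zero set of a nonzero polynomial.

### B. Frames of coordinates

The set $\mathcal Z$ is invariant exactly when $u(p^*)$ is a rigid velocity field, that is, when

$$\sum_{j\in\mathcal N_i}\mu_{ij}(p_j^*-p_i^*)=v_0+\omega Jp_i^*\quad\text{for all }i\tag{3}$$

for some $v_0\in\mathbb R^2$ and $\omega\in\mathbb R$. In the frame that follows this motion, $p^*$ is an equilibrium. Let $\tau_{ij}$ be a unit vector along the desired link and $\nu_{ij}=J\tau_{ij}$. The Jacobian $A$ has the blocks

$$A_{ij}=\mu_{ij}\,\nu_{ij}\nu_{ij}^T+g_{ij}\,\tau_{ij}\tau_{ij}^T\quad(j\in\mathcal N_i),\qquad A_{ii}=-\omega J-\sum_{j\in\mathcal N_i}A_{ij},\tag{4}$$

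where $g_{ij}=\mu_{ij}+d_{ij}f_{ij}'(d_{ij})$. For (2) we have $g_{ij}=\mu_{ij}+2k_{ij}d_{ij}^2$. Hence the *gains* $g_{ij}$ can be chosen freely after the motion parameters have been fixed.

Let $\mathcal T$ be the three-dimensional space of rigid velocity fields at $p^*$. The matrix $A$ maps the translation $w$ to the translation $-\omega Jw$, and the rotation $(Jp_i^*)_i$ to the translation $Jv_0$. Thus $\mathcal T$ is invariant, with eigenvalues $0$ and $\pm\mathrm i\omega$.

System (1) descends to the manifold of configurations modulo rotations and translations. There $\mathcal Z$ is an equilibrium, and its linearization is the map $\bar A$ induced by $A$ on $\mathbb R^{2n}/\mathcal T$. Therefore *a law stabilizes $p^*$ if and only if (3) holds and $\bar A$ is Hurwitz.*

### C. Two elementary facts

**Lemma 2.1.** *Suppose that a nonzero rigid velocity field moves three points along three given directions, zero velocities being allowed. Then the lines through the points normal to these directions are concurrent or all parallel.*

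*Proof.* The center of a rotation lies on all three lines. For a translation the three directions are parallel. ∎

**Lemma 2.2.** *Let $M_\kappa\to M$ as $\kappa\to\infty$, and let $M_{11}$ be the upper left block of $M$. Then $\dim M_{11}$ eigenvalues of $M_\kappa-\kappa\operatorname{diag}(0,I_l)$ converge to those of $M_{11}$, and the real parts of the other $l$ tend to $-\infty$.*

*Proof.* Dividing the matrix by $\kappa$ shows that $l$ eigenvalues are $-\kappa+o(\kappa)$. The characteristic polynomial divided by $\kappa^l$ converges to that of $M_{11}$, which locates the others. ∎

## III. Limitations due to the number of links

**Proposition 3.1.** *Suppose that a law (1) stabilizes a generic $p^*$.*

1. *The graph is connected, so $m\ge n-1$.*
2. *If all $\mu_{ij}$ vanish, then $m\ge2n-3$.*
3. *If the formation is at rest, then there are at most three leaves and $m\ge(6n-9)/5$.*
4. *If there are at least three leaves, then the formation is at rest.*

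*Proof.* 1) Separate translations of the components form an $A$-invariant space with eigenvalues $\pm\mathrm i\omega$. If the graph is disconnected, this space is not contained in $\mathcal T$, so $\bar A$ is not Hurwitz.

2) Since $\bar A$ is invertible, $\operatorname{rank}A\ge2n-3$. If all $\mu_{ij}$ vanish, then $\omega=0$ and every row of $A$ is a combination of the $m$ linear forms $\tau_{ij}\cdot(\delta p_j-\delta p_i)$.

3) Let there be $l$ leaves and $w$ vertices of degree at least three. At rest, (3) forces $\mu_{ij}=0$ whenever $i$ has degree at most two, since no two of its links are parallel. A leaf then contributes at most one to the rank of $A$, so $l\le3$.

The rows of all vertices of degree at most two are combinations of the $m$ forms above, so $2n-3\le m+2w$. Summing the degrees gives $2m\ge2n+w-l$, hence $w\le2m-2n+3$. Together these yield $5m\ge6n-9$.

4) A leaf moves along its link. Its normal line can be varied freely by moving the leaf, and no two leaves are adjacent. Three such lines are therefore generically neither concurrent nor parallel, and Lemma 2.1 applies. ∎

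## IV. Mismatch-based control of rotating chains

### A. Placing eigenvalues through Markov parameters

Let $F\in\mathbb R^{N\times N}$ and $b,c\in\mathbb R^N$ depend smoothly on a parameter $\theta$. Their *Markov parameters* are $h_k=c^TF^kb$.

**Lemma 4.1.**

*(a) Let $\theta\in\mathbb R^N$, and suppose that $(h_0,\dots,h_{N-1})$ vanishes at $\theta^*$ with invertible Jacobian. Then every real monic polynomial of degree $N$ is the characteristic polynomial of $F-\lambda bc^T$ for some real $\theta$ and $\lambda$.*

*(b) Let $\theta\in\mathbb R^{N-1}$, and suppose that $(h_0,\dots,h_{N-2})$ vanishes at $\theta^*$ with invertible Jacobian, while $h_{N-1}(\theta^*)\ne0$. Then for every $\gamma>0$ there are real $\theta$ and $\lambda$ such that all eigenvalues of $F-\lambda bc^T$ have real part less than $-\gamma$.*

*Proof.* Let $\chi_\theta(s)=s^N+\chi_1s^{N-1}+\dots+\chi_N$ be the characteristic polynomial of $F$. That of $F-\lambda bc^T$ is $\chi_\theta+\lambda\psi_\theta$, where

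$$\psi_\theta(s)=\chi_\theta(s)\,c^T(sI-F)^{-1}b=\sum_{k=0}^{N-1}(h_k+\chi_1h_{k-1}+\dots+\chi_kh_0)\,s^{N-1-k}.$$

(a) The coefficients of $\psi_\theta$ vanish at $\theta^*$ with invertible Jacobian. Given the target polynomial $\chi^\circ$, the implicit function theorem solves $\psi_\theta=\varepsilon(\chi^\circ-\chi_\theta)$ for small $\varepsilon>0$. Take $\lambda=1/\varepsilon$.

(b) The $N-1$ nonconstant coefficients of $\psi_\theta/\psi_\theta(0)$ vanish at $\theta^*$ with invertible Jacobian. For a small $\varepsilon\in(0,1/\gamma)$ we can therefore choose $\theta$ such that $\psi_\theta(s)=\psi_\theta(0)(1+\varepsilon s)^{N-1}$ with $\psi_\theta(0)\neq0$. Now let $\lambda\psi_\theta(0)\to+\infty$. Then $N-1$ roots of $\chi_\theta+\lambda\psi_\theta$ converge to $-1/\varepsilon$. The sum of all the roots tends to $-\infty$, so the last root does too. ∎

### B. The triangular structure of a chain

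Fix a center $o$ and $\omega\ne0$, and put $v(x)=\omega J(x-o)$. In the rest of this section we omit the star on desired positions.

A *chain of length* $r\ge2$ consists of points $p_1,\dots,p_{r+1}$, no three consecutive ones collinear. We write $p_{i+1}-p_i=\ell_i\tau_i$, with $\tau_i$ a unit vector, and $\nu_i=J\tau_i$. Agent $r+1$ is an *anchor*, meaning that it follows the rotation exactly. Each agent $i$ with $2\le i\le r$ reacts to agents $i-1$ and $i+1$. Its velocity equals $v(p_i)$ precisely when

$$\mu_{i,i-1}=-\frac{v(p_i)\cdot\nu_i}{\ell_{i-1}\,\tau_{i-1}\cdot\nu_i},\qquad \mu_{i,i+1}=\frac{v(p_i)\cdot\nu_{i-1}}{\ell_i\,\tau_i\cdot\nu_{i-1}}.\tag{5}$$

The chain can start in two ways.

- *Free start.* Agent 1 reacts only to agent 2. We require $v(p_1)\parallel\tau_1$, which determines $\mu_{12}$. We put $\Pi=I$.
- *Anchored start.* Agent 1 also reacts to an anchor $p_0$ that is not collinear with $p_1,p_2$, and (5) holds for $i=1$. We put $\Pi=\nu_0\nu_0^T$.

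Take the matrix (4) on agents $1,\dots,r$ with $g_{12}=g_{21}=0$, and compress the coordinates of agent 1 to the range of $\Pi$. Call the result $F$. It does not depend on $g_{10}$. Define

$$b=(\theta_0\Pi\tau_1,\ \tau_1,\ 0,\dots,0),\qquad c=(-\Pi\tau_1,\ \tau_1,\ 0,\dots,0).$$

Choosing $g_{21}=\lambda$ and $g_{12}=-\lambda\theta_0$ replaces $F$ by $F-\lambda bc^T$. We order the parameters as

$$\theta=(\theta_0,\dots,\theta_{2r-3})=(\theta_0,\ g_{23},\ g_{32},\ g_{34},\ \dots,\ g_{r,r-1},\ g_{r,r+1}).$$

Put $L_2=R_2=\tau_1$ and

$$L_{i+1}=A_{i,i+1}L_i,\qquad R_{i+1}=A_{i+1,i}R_i,$$

$$\alpha_i=(L_i\cdot\tau_i)(R_i\cdot\tau_i),\qquad \beta_i=(L_i\cdot\nu_i)(R_i\cdot\nu_i).$$

Note that $\alpha_i+\beta_i=L_i\cdot R_i$. We write $h_k^{(i)}$ for the Markov parameters of the subchain $p_1,\dots,p_{i+1}$.

**Lemma 4.2.** *For $k\le2r-3$, the parameter $h_k$ depends only on $\theta_0,\dots,\theta_k$ and does not change when the chain is prolonged. Moreover, $h_0=1-\theta_0\|\Pi\tau_1\|^2$ and*

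$$h_{2i-3}=H_i-\mu_{i,i+1}\beta_i-g_{i,i+1}\alpha_i\qquad(2\le i\le r),\tag{6}$$

$$h_{2i-4}=h^{(i-1)}_{2i-4}+L_i\cdot R_i\qquad(3\le i\le r).\tag{7}$$

*Here $H_i$ is the value of $h_{2i-3}$ when $A_{i,i+1}$ is replaced by zero in (4), and*

$$L_i\cdot R_i=\mu_{i-1,i}\,\mu_{i,i-1}\,\beta_{i-1}+g_{i-1,i}\,g_{i,i-1}\,\alpha_{i-1}.\tag{8}$$

*Proof.* The matrix $F$ is block tridiagonal. Hence $h_k$ is a sum over walks of $k$ steps that start and end in $\{1,2\}$, where each step moves to an adjacent agent or pauses.

A walk that visits agent $i\ge3$ has at least $2i-4$ steps. Equality holds only for the straight walk from 2 to $i$ and back. This walk contributes $L_i\cdot R_i$, because the off-diagonal blocks in (4) are symmetric. This gives (7), and (8) follows from (4). The gain $g_{i,i-1}$ occurs only in walks that visit $i$.

The block $A_{i,i+1}$ occurs only in walks that pause at $i$ or visit $i+1$. The shortest of these is the straight walk with one pause at $i$, which has $2i-3$ steps. In it, $A_{i,i+1}$ contributes $-L_i^TA_{i,i+1}R_i$, which gives (6). The same step counts prove the first assertion. ∎

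The equations $h_0=\dots=h_{2r-3}=0$ can thus be solved one at a time, each being affine in its new unknown. The coefficients of these unknowns are $-\|\Pi\tau_1\|^2\neq0$, $-\alpha_i$ and $g_{i-1,i}\alpha_{i-1}$.

We call the chain *solvable* if the equations have a solution $\theta^*$ at which

$$\alpha_i\ne0,\qquad g_{i,i+1}\ne0\qquad(2\le i\le r).$$

This solution is then unique, and the Jacobian of the equations is triangular and invertible there. We call the chain *regular* if it is solvable and, at $\theta^*$,

$$\beta_r\ne0,\qquad h_{2r-2}\ne0,\qquad \mu_{r,r+1}\ne0,\qquad v(p_{r+1})\cdot\nu_r\ne0.$$

**Remark 4.3.** The projectors $\tau_i\tau_i^T$ and $\nu_i\nu_i^T$ are rational in the points. Each of the two properties therefore amounts to the nonvanishing of finitely many rational functions, each defined where the preceding ones are nonzero. In a family of chains and centers parametrized rationally by a Euclidean space, one example implies that the property is generic. Neither property depends on $\omega\ne0$, since scaling $\omega$ and all the gains by a common factor scales $F$. Both are preserved by orientation-preserving similarities applied to the points and to $o$.

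### C. Existence of regular chains

We construct examples by adding short links. By (5), the quantities $\theta_0^*,\dots,\theta^*_{2i-4}$, $L_i$, $R_i$, $\alpha_i$, $\beta_i$ and $H_i$ are determined by the points up to $p_i$ and the direction $\tau_i$. They do not depend on the length $\ell_i$.

**Lemma 4.4.** *Let $i\ge2$. Let a start and points $p_1,\dots,p_i$ be given, forming a solvable chain if $i\ge3$. Let $\tau_i$ be a direction, not parallel to $\tau_{i-1}$, for which*

$$\alpha_i,\quad\beta_i,\quad L_i\cdot R_i,\quad v(p_i)\cdot\nu_{i-1},\quad v(p_i)\cdot\nu_i\tag{9}$$

*are nonzero. Then the chain $p_1,\dots,p_i,\ p_i+\ell\tau_i$ is regular for all small $\ell>0$. If $i\ge3$ or the start is anchored, so is the chain $p_1,\dots,p_{i-1},\ p_i-\ell\tau_i,\ p_i$.*

*Proof.* By (5), $\mu=\mu_{i,i+1}$ is a nonzero constant divided by $\ell$. Equation (6) gives

$$g_{i,i+1}=(H_i-\mu\beta_i)/\alpha_i,\tag{10}$$

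which is nonzero for small $\ell$. With this gain, the only block of $F$ that depends on $\ell$ is

$$A_{ii}=\text{const}-\mu E,\qquad E=\nu_i\nu_i^T-(\beta_i/\alpha_i)\,\tau_i\tau_i^T.$$

A walk of $2i-2$ steps pauses at $i$ at most twice, and only the straight walk can do so twice. Hence $h_{2i-2}$ is a quadratic polynomial in $\mu$ with leading coefficient

$$L_i^TE^2R_i=\beta_i+\beta_i^2/\alpha_i=(\beta_i/\alpha_i)\,L_i\cdot R_i\ne0.$$

So $h_{2i-2}\neq0$ for small $\ell$. Also $v(p_{i+1})\cdot\nu_i\neq0$ by continuity.

All the coefficients above depend continuously on $p_i$. The same bound on $\ell$ therefore works in a neighborhood of $p_i$, which gives the second claim. ∎

**Lemma 4.5.** *Let $p_1,\dots,p_{r+1}$ be regular and put $i=r+1$. Then the quantities (9) are nonzero for every $\tau_i\ne\tau_r$ sufficiently close to $\tau_r$.*

*Proof.* The vector

$$L_i=\mu_{r,i}(L_r\cdot\nu_r)\,\nu_r+g_{r,i}(L_r\cdot\tau_r)\,\tau_r\tag{11}$$

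does not depend on $\tau_i$, and both of its components are nonzero. By (7), the equation $h_{2r-2}=0$ for the prolonged chain reads

$$L_i\cdot R_i=-h^{(r)}_{2r-2}\ne0.\tag{12}$$

By (8), its solution $g_{i,r}$ is an affine function of $\mu_{i,r}$ with nonzero slope $-\mu_{r,i}\beta_r/(g_{r,i}\alpha_r)$. Therefore

$$R_i=\mu_{i,r}(R_r\cdot\nu_r)\,\nu_r+g_{i,r}(R_r\cdot\tau_r)\,\tau_r=R^0+\mu_{i,r}R^1.\tag{13}$$

Here $R^0$ and $R^1$ do not depend on $\tau_i$, and $R^1$ has nonzero components along both $\tau_r$ and $\nu_r$.

Since $v(p_i)\cdot\nu_r\ne0$, equation (5) gives $|\mu_{i,r}|\to\infty$ as $\tau_i\to\tau_r$. For $\tau_i$ near $\tau_r$, both $L_i$ and $R_i$ thus have nonzero components along $\tau_i$ and $\nu_i$. Finally, $v(p_i)\cdot\nu_i\ne0$ by continuity. ∎

Together, the two lemmas turn a regular chain of length $r$ into one of length $r+1$ with the same start and the same last point.

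**Proposition 4.6.** *Let $r\ge2$.*

*(a) For all points $p_0$ and $q\ne o$, possibly equal, there is a regular chain of length $r$ anchored at $p_0$ with $p_{r+1}=q$.*

*(b) There is a solvable chain of length $r$ with a free start such that $v(p_{r+1})\parallel\tau_r$ and $\tau_r$ is not parallel to $\tau_1$.*

*Proof.* (a) It suffices to treat $r=2$. Suppose first that $q\ne p_0$. Choose $p_1$ off the line through $p_0$ and $q$, with $q-p_1$ not parallel to $v(q)$, and put $p_2=q$. Since $L_2=R_2=\tau_1$, the quantities (9) are nonzero for all but finitely many $\tau_2$. The second claim of Lemma 4.4 gives the chain.

If $q=p_0$, then by Remark 4.3 we may assume $\omega=1$, $o=(0,0)$ and $q=(2,1)$. Take $p_1=(0,0)$ and $p_2=(1,0)$. Then

$$\mu_{10}=\mu_{12}=0,\qquad\mu_{21}=\mu_{23}=1,\qquad\alpha_2=\beta_2=\tfrac12,$$

and the first block row of $F$ is zero. The equation $h_0=0$ gives $b=((1,-2),(1,0))$, and $h_1=0$ gives $g_{23}=-1$. Consequently

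$$A_{21}=\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad A_{22}=\begin{bmatrix}0&2\\0&-1\end{bmatrix},\qquad Fb=(0,(0,-2)),\qquad h_2=-4.$$

The velocity $v(q)=(-1,2)$ is not parallel to $\tau_2$. The chain is regular.

(b) With a free start, $v(p_2)\cdot\nu_1=\omega\ell_1\ne0$, so $\mu_{23}\ne0$. Also $\theta_0^*=1$, so $b$ translates agents 1 and 2 together, and therefore $H_2=0$. By (10), a chain of length two is solvable whenever $\tau_1\cdot\tau_2\ne0$. Place such a chain so that the normals to its links at $p_1$ and $p_3$ meet at $o$. This settles $r=2$.

For $r\ge3$, Lemmas 4.4 and 4.5 provide a regular chain $p_1,\dots,p_r$ with a free start. Put $j=r-1$. We first arrange that

$$L_r\cdot(p_r-o)\ne0.\tag{14}$$

Vary $\ell_j$ with $\tau_j$ fixed, and write $\mu_{j,r}=a/\ell_j$ with $a\ne0$ constant. By (10) and (11),

$$\ell_j\,L_r\cdot(p_r-o)=\text{const}+\frac{L_j\cdot\tau_j}{\alpha_j}\,(H_j\ell_j-a\beta_j)\big((p_j-o)\cdot\tau_j+\ell_j\big).$$

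This is a nonconstant polynomial in $\ell_j$. A small change of $\ell_j$ therefore achieves (14) and preserves regularity.

Now let the direction $\tau_r$ vary, and set $\ell_r=(o-p_r)\cdot\tau_r$, choosing the sign of $\tau_r$ so that $\ell_r\ge0$. Then $(p_{r+1}-o)\cdot\tau_r=0$, that is, $v(p_{r+1})\parallel\tau_r$. The prolonged chain is solvable when $\alpha_r$ and $H_r-\mu_{r,r+1}\beta_r$ are nonzero. Both are rational functions of the slope of $\tau_r$, and the first is not identically zero by Lemma 4.5.

For the second, let $\tau_r$ approach the line spanned by $v(p_r)$, which is not parallel to $\tau_j$. Then $\ell_r\to0$, and (5) gives $\mu_{r,j}\to0$ and $|\mu_{r,r+1}|\to\infty$. The term $H_r$ is a polynomial in $\mu_{r,j}$, so it stays bounded. Moreover,

$$\beta_r\to\frac{\big(L_r\cdot(p_r-o)\big)\big(R^0\cdot(p_r-o)\big)}{\|p_r-o\|^2}.$$

By (12) and (13), $R^0$ is a nonzero multiple of $\tau_j$. We also have $\omega\,\tau_j\cdot(p_r-o)=v(p_r)\cdot\nu_j\ne0$. Together with (14), this shows that the limit is nonzero. Hence $H_r-\mu_{r,r+1}\beta_r$ is unbounded, and so not identically zero. All but finitely many directions $\tau_r$ give the required chain. ∎

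## V. Shape control of flexible formations

### A. Formations in rotation

**Theorem 5.1.** *Let $\mathbb G$ be connected, and suppose that some path in $\mathbb G$ contains all its bridges. Let $p^*$ be generic. For all $\omega\ne0$ and $\gamma>0$ there is a law (2) that stabilizes $p^*$, whose steady motion is a rotation with angular velocity $\omega$, and for which every eigenvalue of $\bar A$ has real part less than $-\gamma$.*

*If $\mathbb G$ is a path, the characteristic polynomial of $\bar A$ can be made any real monic polynomial of degree $2n-3$.*

*Proof.* First let $\mathbb G$ be the path $1,\dots,n$. Let $o$ be the intersection of the normal to the first link at $p_1^*$ with the normal to the last link at $p_n^*$. The rotation about $o$ moves both leaves along their links, which determines $\mu_{12}$ and $\mu_{n,n-1}$. Choose the other motion parameters by (5). Then (3) holds.

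The center $o$ is rational in $p^*$. By Proposition 4.6(b) and Remark 4.3, the points $p_1^*,\dots,p_n^*$ form a solvable chain of length $n-1$ with a free start.

Now include agent $n$ in $F$, and append the parameter $\theta_{2n-4}=g_{n,n-1}$. By the walk count of Lemma 4.2, the parameters $h_0,\dots,h_{2n-5}$ are unchanged, and (7) and (8) hold for $i=n$. Thus $h_{2n-4}$ is affine in $g_{n,n-1}$ with slope $g_{n-1,n}\alpha_{n-1}\ne0$. We obtain a point at which $h_0,\dots,h_{2n-4}$ vanish with invertible Jacobian.

The space $\mathcal T$ is $F$-invariant for every $\theta$, and $c^T$ vanishes on it. The induced triple on $\mathbb R^{2n}/\mathcal T$ therefore has the same Markov parameters. Lemma 4.1(a) with $N=2n-3$ proves the claims for a path.

For a general $\mathbb G$, take a path containing all the bridges, and extend it if necessary to at least three vertices. Control its agents as above, using only the links of the path. Generically, the resulting center $o$ differs from every $p_i^*$.

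Suppose that some agent is not yet controlled. Then there is a link from a controlled agent to an uncontrolled one. It is not a bridge, so it lies on a cycle. Follow this cycle until it returns to a controlled agent. This gives an *ear* of $r\ge1$ new agents between two controlled ones, which may coincide if $r\ge2$. Each new agent reacts only to its two neighbors in the ear, with motion parameters (5). Earlier agents do not react to the new ones. We repeat this until all agents are controlled.

Condition (3) holds, and $A$ is block triangular, with one block for the path and one for each ear. It remains to move the eigenvalues of each ear to the left of $-\gamma$. We use the notation of Section IV.

If $r=1$, give both links the gain $g$. The block is a constant matrix minus $g(\tau_0\tau_0^T+\tau_1\tau_1^T)$. The matrix in parentheses is positive definite, so a large $g$ suffices.

If $r\ge2$, the ear is a regular chain with an anchored start, by Proposition 4.6(a) and Remark 4.3. Here $F$ has size $N=2r-1$, and regularity gives the hypotheses of Lemma 4.1(b). Choose $\theta$ and $\lambda$ accordingly. The remaining gain enters the block of the ear only through the term $-g_{10}\tau_0\tau_0^T$ in $A_{11}$. By Lemma 2.2, as $g_{10}\to+\infty$ one eigenvalue tends to $-\infty$ and the others tend to those of $F-\lambda bc^T$. A large $g_{10}$ completes the design. ∎

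**Remark 5.2.** The theorem covers every connected graph without bridges and every graph with a Hamiltonian path. Together with Proposition 3.1, it shows that the least number of links that stabilize a generic planar shape is exactly $n-1$.

**Remark 5.3.** The rotation can be arbitrarily slow for a given convergence rate. The gains are computed offline from the whole of $p^*$. They may be large and of either sign, and we give no estimate of the region of attraction.

### B. Formations at rest

An agent with three neighbors can have nonzero motion parameters that produce no motion. We use such agents to reach the bound of Proposition 3.1. We also need the Fisher–Fuller theorem [19], [20]: *if all leading principal minors of a real square matrix $M$ are nonzero, then there is a real diagonal $D$ such that all eigenvalues of $MD$ are positive.*

**Theorem 5.4.** *For $n\ge4$, let $m_0(n)$ be the least number of links with which a law (1) stabilizes a generic $p^*$ at rest. Then*

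$$\frac{6n-9}{5}\le m_0(n)\le\frac{6n+7}{5},$$

*and the lower bound is attained when $n\equiv4\pmod5$. Laws of the form (2) suffice.*

*Proof.* The lower bound is in Proposition 3.1. We construct graphs $\mathbb G_k$ with $4+5k$ vertices, $3+6k$ links and three leaves. Every link joins a *hub*, of degree three, to a *joint*, of degree at most two.

The graph $\mathbb G_0$ is a hub with three leaves. Given $\mathbb G_k$, name its leaves $1,2,3$. Add joints $4,5,6$, a hub $X$ adjacent to $1,4,5$, and a hub $Y$ adjacent to $2,4,6$. This is $\mathbb G_{k+1}$, and its leaves are $3,5,6$.

For each hub $X$, write $p_X^*=\sum_jw_jp_j^*$ with $\sum_jw_j=1$, the sums running over its three joints. Put $f_{Xj}\equiv\kappa w_j$. Each joint uses zero motion parameters and a gain $g_e$ on each of its links $e$. The formation is then at rest at $p^*$.

The linearized velocity of $X$ is $-\kappa\eta_X$, where $\eta_X=\delta p_X-\sum_jw_j\delta p_j$ vanishes on $\mathcal T$. By Lemma 2.2, it suffices to stabilize the reduced system in which every $\eta_X$ is zero, and then to take $\kappa$ large.

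The reduced system on the joints is $\delta\dot p=-BDC\,\delta p$ with $D=\operatorname{diag}(g_e)$. The map $C$ gives the first-order elongations of the links. The map $B$ sends $x\in\mathbb R^m$ to the displacement in which each link $e$ moves its joint away from its hub by $x_e$. It is injective, since the links at a joint are not parallel.

There are $3+3k$ joints, so their displacements modulo rigid motions form a space of dimension $m$. If $CB$ is invertible, the kernel of $C$ therefore consists exactly of the rigid motions, and the reduced system on the quotient is $\dot y=-CBDy$.

Call a set $S$ of links *tight* if every $x$ supported on $S$ that elongates no link of $S$ is zero. This says that the corresponding principal minor of $CB$ is nonzero. By the Fisher–Fuller theorem, it remains to order the links so that every initial segment is generically tight. We use two observations.

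(i) If no link of a hub is elongated, its joints move rigidly. Indeed, their displacements define an affine field, which the hub also follows. The quadratic form of its linear part vanishes in three distinct directions, so the linear part is skew-symmetric.

(ii) Let a hub have joints $i,j,l$, where $l$ moves along its link by $x_l$. The elongation of that link is affine in $x_l$ with slope $1-w_l\ne0$. Choose $x_l$ to cancel it. If the hub lies strictly between $p_i^*$ and $p_j^*$, then $w_l=0$, and the elongation of the link to $j$ is $w_i\neq0$ times the first-order change of the distance between $i$ and $j$. If that change is nonzero, the elongation is therefore nonzero for a generic position of the hub.

Assume that the links of $\mathbb G_k$ have been ordered. We append the new links one at a time, and consider an $x$ supported on the current segment that elongates none of its links.

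1. *Link $X5$.* The old links are tight, so their entries of $x$ vanish. Then $x_{X5}=0$ by (ii).

2. *Link $X4$.* Again the old joints are fixed. Suppose that $x_{X4}\ne0$. When $X$ lies between joints 1 and 4, the distance between them changes. By (ii), $X4$ is then generically elongated. Hence $x_{X4}=0$, and step 1 applies.

3. *Link $X1$.* The old joints move rigidly, with 2 and 3 moving along their old links. Such motions are the multiples of one rigid field. By Lemma 2.1, this field gives joint 1 a nonzero velocity $d$. By (i), joints $1,4,5$ also move rigidly, along $d$, $X4$ and $X5$ respectively. By Lemma 2.1 this motion is generically zero. Hence all joints are fixed and $x=0$.

4. *Link $Y6$.* This is the same as step 1.

5. *Link $Y4$.* Suppose that $x_{Y4}\ne0$, so that joint 4 moves. Joints $1,4,5$ move rigidly, with 1 moving along $d$ and 5 along $X5$. This determines their motion, and then that of the old joints, up to a common factor and independently of the positions of $Y$ and 6.

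   The distance between joints 2 and 4 must change. Otherwise the triangle $1,2,4$ would move rigidly, and the two rigid motions would coincide. The common motion would move $2,3$ along their old links and 5 along $X5$, so it would vanish by Lemma 2.1. By (ii), $Y4$ is generically elongated, a contradiction. Hence $x_{Y4}=0$, and step 4 applies.

6. *Link $Y2$.* The old joints, the joints of $X$ and the joints of $Y$ each move rigidly. The triangle $1,2,4$ forces the three motions to coincide. The leaves $3,5,6$ move along their links, so $x=0$ by Lemma 2.1.

For $\mathbb G_0$, the first two links are handled as in steps 1 and 2, and the third by (i) and Lemma 2.1. This proves the claim for $n=4+5k$.

For $n=4+5k+j$ with $1\le j\le4$, attach each extra agent to two earlier ones that ignore it. With zero motion parameters and positive gains, its diagonal block is negative definite. The total number of links is $(6n-9+4j)/5\le(6n+7)/5$. ∎

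**Corollary 5.5.** *A tree stabilizes a generic planar shape if and only if it is a path or the star with three leaves.*

*Proof.* Paths are covered by Theorem 5.1, and the star is $\mathbb G_0$. A tree that is not a path has at least three leaves. Proposition 3.1 then gives $n-1\ge(6n-9)/5$, so $n\le4$. ∎

### C. Second-order agents

Consider damped double integrators, as in [10]:

$$\dot p_i=v_i,\qquad \dot v_i=-\sigma v_i+\sigma u_i(p).\tag{15}$$

**Proposition 5.6.** *For the graphs of Theorem 5.1 and those constructed in Theorem 5.4, and for all sufficiently large $\sigma$, there is a law (2) under which (15) has a steady motion with exactly the shape $p^*$. This motion is a rotation with the prescribed $\omega$ in the first case and rest in the second. It is locally exponentially stable modulo rotations and translations.*

*Proof.* A steady rotation of (15) about $o$ requires

$$u_i(p^*)=(\omega J-\sigma^{-1}\omega^2I)(p_i^*-o).$$

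At the two ends of the path in Theorem 5.1, this imposes two linear equations on $o$, which are independent for large $\sigma$. The motion parameters are then determined, and they converge to their first-order values as $\sigma\to\infty$. We keep the same $k_{ij}$. At rest, nothing needs to be changed.

Let $U_\sigma$ be the Jacobian of $u$ at $p^*$. In the rotating frame and the coordinates $(\delta p,\ \delta v-U_\sigma\delta p)$, the linearization has the form in Lemma 2.2 with $M_{11}=A$. Three of its eigenvalues equal $0,\pm\mathrm i\omega$ and belong to the symmetry directions. By Lemma 2.2, all the others have negative real part for large $\sigma$. ∎

## VI. Example

Consider the path $1,2,3$ with $d_{12}=d_{23}=1$ and a desired angle of $120^\circ$ at agent 2. The gradient law leaves this angle free. We keep all $k_{ij}=1$ and add the motion parameters

$$(\mu_{12},\mu_{21},\mu_{23},\mu_{32})=(3,-2,2,-3).$$

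Let $\varphi$ be the angle from $\tau_1$ to $\tau_2$. The closed loop is

$$\begin{aligned}\dot\ell_1&=\ell_1-2\ell_1^3+(\ell_2^3+\ell_2)\cos\varphi,\\ \dot\ell_2&=3\ell_2-2\ell_2^3-(3\ell_1-\ell_1^3)\cos\varphi,\\ \dot\varphi&=\Big(\frac{3\ell_1-\ell_1^3}{\ell_2}-\frac{\ell_2^3+\ell_2}{\ell_1}\Big)\sin\varphi.\end{aligned}$$

The desired shape $(1,1,\pi/3)$ is an equilibrium, at which the formation rotates with $\omega=\sqrt3$. In the coordinates $(\delta\ell_1,\delta\ell_2,\sqrt3\,\delta\varphi)$ we find

$$\bar A=\begin{bmatrix}-5&2&-1\\0&-3&1\\3&-9&0\end{bmatrix},\qquad\det(sI-\bar A)=s^3+8s^2+27s+48.$$

Since $8\cdot27>48$, this polynomial is Hurwitz. Two links hold the triangle, although no agent measures the distance between agents 1 and 3.

## VII. Conclusions

We have shown that designed mismatches can replace rigidity in distance-based formation control. A generic planar shape needs exactly $n-1$ links if it may rotate and $6n/5+O(1)$ links if it must be at rest, against $2n-3$ without mismatches.

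The results are local and planar. We have also not classified all graphs. Those with at most three leaves whose bridges do not lie on one path are only partly covered by Sections III and V-B. Their classification, the three-dimensional problem and the size of the region of attraction remain open.
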